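\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\per}{per}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Reverse isoperimetric inequalities for the logarithmic capacity and the conformal radius of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the two conformal radii of a planar convex body $K$, namely its logarithmic capacity $\cp(K)$ and its maximal inner radius $r(K)$. They are related to the area $|K|$ by the classical inequalities
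$$\pi r(K)^2\le |K|\le\pi\cp(K)^2 .$$
We solve the reverse problem, in the sense of Behrend and Ball, for both of them. Every convex body has an affine image for which
$$\frac{\pi\cp(K)^2}{|K|}\le\frac{\cp(K)}{r(K)}\le\frac{|K|}{\pi r(K)^2}\le\frac{\sqrt3\,\Gamma(1/3)^6}{16\pi^3}=1.2905\ldots$$
For each of the three ratios the constant is sharp, and triangles are the only extremal bodies. In the centrally symmetric case the sharp constant is $\Gamma(1/4)^4/(16\pi^2)=1.0942\ldots$, and the extremal bodies are the parallelograms. We also show that every convex body satisfies the sharp bounds $|K|/2<\pi r(K)\cp(K)\le|K|$, and we characterize the cases of equality, which include the identities known for triangles and regular polygons since Haegi, P\'olya and Szeg\H{o}. The proofs rest on the fact that the two radii are dual to each other with respect to the mixed area.
\end{abstract}

\section{Introduction}

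By a convex body we always mean a compact convex set $K\subset\C$ with nonempty interior. Its area and perimeter are written $|K|$ and $\per(K)$. Let $\D$ be the open unit disc, $\T$ its boundary, and $\Delta=\{|z|>1\}$. For an interior point $a$ of $K$, consider the conformal maps
\begin{equation}\label{maps}
\begin{aligned}
f(z)&=a+r(K,a)\,z+\cdots, & r(K,a)&>0,\\
F(z)&=\cp(K)\,z+b_0+b_1/z+\cdots,\qquad & \cp(K)&>0,
\end{aligned}
\end{equation}
of $\D$ onto the interior of $K$, and of $\Delta$ onto $\C\setminus K$. The number $\cp(K)$ is the logarithmic capacity, or outer radius, of $K$. The number $r(K,a)$ is the conformal radius at $a$, and
$$r(K)=\max_a r(K,a)$$
is the maximal inner radius. Both $r$ and $\cp$ are increasing, translation invariant and homogeneous of degree one, and hence continuous on the set of convex bodies.

It is classical, see \cite{PS}, that the exterior and interior ratios
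$$E(K)=\frac{\pi\cp(K)^2}{|K|},\qquad I(K)=\frac{|K|}{\pi r(K)^2}$$
are at least $1$, with equality for discs. Thin rectangles show that neither ratio is bounded above. The isoperimetric ratio behaves in the same way, but it becomes bounded when one is free to choose the affine position of the body. Indeed, if $T$ runs over the invertible real-linear maps of the plane, then
\begin{equation}\label{ball}
\inf_T\frac{\per(TK)^2}{4\pi|TK|}\le\frac{3\sqrt3}{\pi},
\end{equation}
with equality for triangles. For centrally symmetric bodies the constant is $4/\pi$, with equality for parallelograms. These results are due to Behrend \cite{Be} and Gustin \cite{Gu}, and Ball \cite{Ba} extended them to all dimensions.

More recently, Bucur and Fragal\`a have studied inequalities of this kind for functionals defined by variational problems. They obtained the analogue of \eqref{ball} for the Cheeger constant in \cite{BF2}, and considered affine problems of Mahler type for the first Dirichlet eigenvalue in \cite{BF1}. A problem of Mahler type for the capacity is discussed in \cite{Ch}. The problem that concerns us here is the analogue of \eqref{ball} for the two conformal radii: find
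\begin{equation}\label{problem}
\sup_K\ \inf_T E(TK)\qquad\text{and}\qquad\sup_K\ \inf_T I(TK),
\end{equation}
together with the extremal bodies. As far as we know, neither number had been determined. The best upper bound for the first one that we can draw from the literature uses an inequality of Niebel \cite[Lemma 4.4]{Ni}, see also \cite{Zi}, which states that $4\cp(K)\le p+\sqrt{5p^2+4}$ when $|K|=\pi$ and $\per(K)=2\pi p$. Together with \eqref{ball}, it gives $1.433\ldots$ in general and $1.181\ldots$ in the symmetric case. We will see that both numbers in \eqref{problem} equal $1.2905\ldots$, and $1.0942\ldots$ in the symmetric case.

The two problems in \eqref{problem} are linked by an older question. One has $E(K)=I(K)$, that is,
\begin{equation}\label{haegi}
\pi r(K)\cp(K)=|K|,
\end{equation}
for discs, for regular polygons and for all triangles, see Haegi \cite{Ha} and P\'olya and Szeg\H{o} \cite{PS}. This leads one to ask whether \eqref{haegi} is the case of equality in an inequality valid for all convex bodies. We prove that $E(K)\le I(K)$ always holds, a fact for which we know of no earlier proof. Convexity cannot be dropped, since a long thin spike attached to a disc makes the capacity large and hardly changes the area.

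The paper is arranged as follows. Section 2 contains a lower bound for the mixed area of two convex bodies, in terms of the inner radius of one and the capacity of the other. In Section 3 we show that this bound is a duality between the two radii. From it we derive the sharp bounds for their product, and then the solution of \eqref{problem}, which is Theorem \ref{thm:main}, the main result of the paper. Section 4 collects the facts about conformal maps and mixed areas that are needed along the way, and does not depend on Sections 2 and 3.

\section{A pair of convex bodies: A lower bound for the mixed area}

The mixed area of two compact convex sets is defined by $|K+L|=|K|+2V(K,L)+|L|$. It is symmetric, increasing, translation invariant and Minkowski linear in each argument, and $V(K,K)=|K|$. If $K$ is a convex body with outer unit normal $n$, then
\begin{equation}\label{mixed}
V(K,L)=\frac12\int_{\partial K}h_L(n)\,ds,\qquad h_L(u)=\max_{w\in L}\Re(\overline w u),
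\end{equation}
see \cite[Section 5.1]{Sch}. We say that a point $w\in L$ is a \emph{support point in the direction} $u\in\T$ if $\Re(\overline wu)=h_L(u)$.

\begin{theorem}\label{thm:mixed}
Let $K$ and $L$ be convex bodies, and let $a$ be an interior point of $K$. Then
\begin{equation}\label{basic}
V(K,L)\ge\pi\,r(K,a)\cp(L).
\end{equation}
Let $f$ be the interior map of $K$ and $F$ the exterior map of $L$, normalized as in \eqref{maps}. Equality holds in \eqref{basic} if and only if, for almost every $\zeta\in\T$, the point $F(\zeta)$ is a support point of $L$ in the direction $\zeta f'(\zeta)/|f'(\zeta)|$.
\end{theorem}

\begin{proof}
The boundaries of $K$ and $L$ are rectifiable Jordan curves. Hence $f$ and $F$ extend to homeomorphisms up to $\T$, the derivative $f'$ belongs to the Hardy space $H^1$, and $f$ is absolutely continuous on $\T$, see \cite[Chapters 2 and 6]{Po2}. For almost every $\zeta\in\T$ we have $f'(\zeta)\ne0$, and the outer normal of $K$ at $f(\zeta)$ is $\zeta f'(\zeta)/|f'(\zeta)|$. Since $F(\zeta)\in L$, formula \eqref{mixed} gives
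\begin{equation}\label{pairing}
V(K,L)=\frac12\int_\T h_L\big(\zeta f'(\zeta)\big)\,|d\zeta|
\ge\frac12\Re\int_\T\zeta\,\overline{F(\zeta)}\,f'(\zeta)\,|d\zeta|,
\end{equation}
with equality exactly under the stated condition. The function
$$G(z)=z\,\overline{F(1/\overline z)}=\cp(L)+\overline{b_0}\,z+\overline{b_1}\,z^2+\cdots$$
is analytic in $\D$, continuous on $\overline\D$, and equal to $\zeta\,\overline{F(\zeta)}$ on $\T$. Thus $Gf'\in H^1$, and the right-hand side of \eqref{pairing} equals $\pi G(0)f'(0)=\pi\cp(L)\,r(K,a)$.
\end{proof}

When one of the two bodies is a disc, \eqref{basic} reduces to one of the classical inequalities $2\pi r(K)\le\per(K)$ and $2\pi\cp(L)\le\per(L)$, see \cite{PS}.

\section{The two radii of a convex body and of its affine images}

In this section, convex bodies are described by measures on the unit circle. For a probability measure $\mu$ on $\T$, set $m_k(\mu)=\int\xi^k\,d\mu(\xi)$ and, for $z\in\D$,
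\begin{equation}\label{defP}
P_\mu(z)=\exp\Big(2\int\log(1-z\overline\xi)\,d\mu(\xi)\Big)
=\exp\Big(-2\sum_{k\ge1}\overline{m_k(\mu)}\,\frac{z^k}{k}\Big).
\end{equation}
Thus $-\frac12\log|P_\mu|$ is the logarithmic potential of $\mu$, and $P_\mu$ determines $\mu$. Define $f_\mu$ in $\D$ by
\begin{equation}\label{deff}
f_\mu'(z)=1/P_\mu(z),\qquad f_\mu(0)=0 .
\end{equation}
If $m_1(\mu)=0$, we may also define $F_\mu$ in $\Delta$ by
\begin{equation}\label{defF}
F_\mu'(z)=\overline{P_\mu(1/\overline z)},\qquad F_\mu(z)=z+\frac{m_2(\mu)}{z}+O(z^{-2}).
\end{equation}
Let $\MM$ be the set of probability measures on $\T$ with $m_1(\mu)=0$ whose support has more than two points. By Lemma \ref{lem:SC} below, for $\mu\in\MM$ the maps $f_\mu$ and $F_\mu$ are conformal, and
$$K_\mu=\overline{f_\mu(\D)},\qquad L_\mu=\C\setminus F_\mu(\Delta)$$
are convex bodies, with $r(K_\mu,0)=\cp(L_\mu)=1$. By the same lemma, the maps \eqref{maps} of any convex body $K$ have the form
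$$f=a+r(K,a)f_\mu,\qquad F=b_0+\cp(K)F_\nu,$$
for a unique probability measure $\mu=\mu_{K,a}$ and a unique $\nu=\nu_K\in\MM$. Two bodies are called homothetic if they differ by a translation and a positive dilation.

\subsection{The inner and outer measures}

We begin with the cases of equality in Theorem \ref{thm:mixed}.

\begin{proposition}\label{prop:equality}
Equality holds in \eqref{basic} if and only if $\mu_{K,a}=\nu_L$.
\end{proposition}

\begin{proof}
Put $\mu=\mu_{K,a}$ and $\nu=\nu_L$. After a homothety we may assume that $L=L_\nu$. Almost everywhere on $\T$, the direction $\zeta f'(\zeta)/|f'(\zeta)|$ is the vector $N_\mu(\zeta)$ defined in \eqref{defN}. By Theorem \ref{thm:mixed}, equality therefore means that $F_\nu(\zeta)$ is a support point of $L_\nu$ in the direction $N_\mu(\zeta)$ for almost every $\zeta$. By Lemma \ref{lem:support}, this happens exactly when $\mu=\nu$.
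\end{proof}

The uniqueness of the maximum point in the next lemma is a theorem of Haegi \cite{Ha}. We include a proof, since it is now very short.

\begin{lemma}\label{lem:centre}
The function $a\mapsto r(K,a)$ has exactly one maximum point, and this is the only point $a$ for which $\mu_{K,a}\in\MM$.
\end{lemma}

\begin{proof}
The function is continuous, and it tends to $0$ at $\partial K$ by Koebe's theorem, so it has a maximum point $a$. As $r(K,f(z))=(1-|z|^2)|f'(z)|$, we get $f''(0)=0$, that is, $m_1(\mu_{K,a})=0$. Since $f$ is bounded, Lemma \ref{lem:SC} shows that $\mu_{K,a}\in\MM$.

Conversely, assume that $\mu=\mu_{K,a}\in\MM$. For every interior point $b$, Proposition \ref{prop:equality} and Theorem \ref{thm:mixed} give
$$\pi r(K,a)=V(K,L_\mu)\ge\pi r(K,b).$$
If equality holds, then $\mu_{K,b}=\mu$, so the two interior maps differ by the constant $b-a$. Then $K=K+(b-a)$, and $b=a$.
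\end{proof}

We call this point the \emph{centre} of $K$, and write $\mu_K$ for the corresponding measure. We refer to $\mu_K$ and $\nu_K$ as the \emph{inner} and \emph{outer measures} of $K$. Each of them determines $K$ up to homothety. For $\mu\in\MM$, the inner measure of $K_\mu$ and the outer measure of $L_\mu$ are both equal to $\mu$, and
\begin{equation}\label{dualpair}
r(K_\mu)=\cp(L_\mu)=1,\qquad V(K_\mu,L_\mu)=\pi .
\end{equation}
Combining this with Theorem \ref{thm:mixed} and Proposition \ref{prop:equality}, we obtain the announced duality.

\begin{theorem}\label{thm:duality}
With $K$ and $L$ ranging over convex bodies,
$$\cp(L)=\min_K\frac{V(K,L)}{\pi r(K)},\qquad r(K)=\min_L\frac{V(K,L)}{\pi\cp(L)} .$$
In each formula the minimizer is unique up to homothety, and it is determined by $\mu_K=\nu_L$.
\end{theorem}

\begin{remark}
The capacity is known to be concave under Minkowski addition, see \cite{Po0} and \cite{Bo}. It is therefore an infimum of Minkowski linear functionals, a point of view that is familiar from Jerison's work \cite{Je} on the Minkowski problem for capacity. Theorem \ref{thm:duality} identifies these functionals as the mixed areas with the bodies of inner radius $1/\pi$.
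\end{remark}

\subsection{The product of the two radii}

\begin{theorem}\label{thm:product}
Every convex body $K$ satisfies
\begin{equation}\label{product}
\frac12|K|<\pi r(K)\cp(K)\le|K| .
\end{equation}
Moreover:\\
i) The constant $1/2$ cannot be increased.\\
ii) Equality holds on the right if and only if $\mu_K=\nu_K$.\\
iii) For a polygon, equality holds on the right if and only if every side has the same harmonic measure from the centre of $K$ as from infinity.
\end{theorem}

\begin{proof}
The upper bound and assertion ii) are the case $L=K$ of Theorem \ref{thm:mixed} and Proposition \ref{prop:equality}.

For the lower bound, take $L=L_{\mu_K}$ and $M=K_{\nu_K}$. By \eqref{dualpair} and Theorem \ref{thm:mixed},
$$V(K,L)=\pi r(K),\qquad V(K,M)=\pi\cp(K),\qquad V(L,M)\ge\pi .$$
Lemma \ref{lem:fenchel} then gives $\pi|K|<2\pi^2r(K)\cp(K)$.

For assertion i), let $K$ be a rectangle with sides $1$ and $\varepsilon$. Comparison with a strip gives $r(K)\le2\varepsilon/\pi$, while $\cp(K)\to1/4$ as $\varepsilon\to0$.

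Finally, let $K$ be a polygon, so that Remark \ref{rem:polygon} applies. The two harmonic measures of a side are the normalized lengths of its preimages under $f$ and $F$. If $\mu_K=\nu_K$, these preimages coincide. Conversely, suppose that they have equal lengths for every side. Then a single rotation $\zeta\mapsto\eta\zeta$ takes the $f$-preimage of each side onto its $F$-preimage. The masses of the atoms depend only on the angles of $K$, so this rotation takes $\mu_K$ to $\nu_K$. By \eqref{defN}, it follows that $N_{\nu_K}(\eta\zeta)=\eta N_{\mu_K}(\zeta)$. When $\zeta$ is not an atom of $\mu_K$, the vectors $N_{\nu_K}(\eta\zeta)$ and $N_{\mu_K}(\zeta)$ are the outer normal of one and the same side. Hence $\eta=1$.
\end{proof}

\begin{remark}\label{rem:regular}
If $\mu\in\MM$ has finite support, then $K_\mu$ and $L_\mu$ are polygons with the same outer normals. Two triangles with the same normals are homothetic, so $\mu_K=\nu_K$ for every triangle. If $\mu$ is the uniform measure on the $m$-th roots of unity, then $K_\mu$ and $L_\mu$ are regular $m$-gons, and again homothetic. This recovers the known cases of \eqref{haegi}.
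\end{remark}

Since $\cp(K)/r(K)$ is the geometric mean of $E(K)$ and $I(K)$, the upper bound in \eqref{product} can be restated as
\begin{equation}\label{chain}
E(K)\le\frac{\cp(K)}{r(K)}\le I(K).
\end{equation}

\subsection{The reverse inequalities}

We now turn to problem \eqref{problem}. The first moment of the inner measure always vanishes. We use the two parameters of the affine position to remove the second moment as well. The argument is topological, in the manner of Szeg\H{o}'s normalization of a centre of mass \cite{Sz}, and the duality controls what happens when the body becomes flat.

\begin{lemma}\label{lem:position}
For every convex body $K$ there is an invertible real-linear map $T$ such that $m_2(\mu_{TK})=0$.
\end{lemma}

\begin{proof}
After a translation, $K$ contains a disc $\{|w|\le\delta\}$. For $\lambda\in\D$ set
$$T_\lambda w=w+\lambda\overline w,\qquad\Phi(\lambda)=m_2(\mu_{T_\lambda K}).$$
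The determinant of $T_\lambda$ is $1-|\lambda|^2$.

We first check that $\Phi$ is continuous. Let $\lambda_j\to\lambda\in\D$, and let $f_j$ be the interior map of $T_{\lambda_j}K$ at its centre. These maps are uniformly bounded. Let $f$ be the locally uniform limit of a subsequence. Then $f'(0)=r(T_\lambda K)>0$, so $f$ maps $\D$ into the interior of $T_\lambda K$. By the Schwarz lemma,
$$r(T_\lambda K)=f'(0)\le r(T_\lambda K,f(0))\le r(T_\lambda K).$$
Equality holds throughout, so $f$ is the interior map of $T_\lambda K$ at its centre, which is unique by Lemma \ref{lem:centre}. Hence the whole sequence converges to this map. By \eqref{defP} and \eqref{deff}, the conjugate of $\Phi(\lambda_j)$ is $f_j'''(0)/(2f_j'(0))$, and continuity follows.

Next, let $\lambda=|\lambda|e^{2i\theta}\ne0$ and $\mu=\mu_{T_\lambda K}$. Let $d$ be the width of $L_\mu$ in the direction orthogonal to $e^{i\theta}$. The function $y(\zeta)=\Im\big(e^{-i\theta}F_\mu(\zeta)\big)$ maps $\T$ into an interval of length $d$, and by \eqref{defF},
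$$\frac1{2\pi}\int_\T y(\zeta)\,\zeta\,|d\zeta|=\frac{e^{-i\theta}\Phi(\lambda)-e^{i\theta}}{2i}.$$
The integral does not change if we subtract from $y$ the midpoint of that interval. Therefore
$$|\Phi(\lambda)-e^{2i\theta}|\le d .$$
On the other hand, $T_\lambda e^{i\theta}=(1+|\lambda|)e^{i\theta}$, so $T_\lambda K$ contains the segment $S=[-\delta e^{i\theta},\delta e^{i\theta}]$. By \eqref{dualpair} and the inequality $I\ge1$,
$$\delta d=V(S,L_\mu)\le V(T_\lambda K,L_\mu)=\pi r(T_\lambda K)\le\sqrt{\pi(1-|\lambda|^2)|K|}.$$
Thus $\Phi(\lambda)-\lambda/|\lambda|\to0$ uniformly as $|\lambda|\to1$, and $\Phi$ extends to a continuous function on $\overline\D$ which is the identity on $\T$. It must have a zero in $\D$, for otherwise $\Phi/|\Phi|$ would be a retraction of $\overline\D$ onto $\T$.
\end{proof}

For $m\ge3$, define
\begin{equation}\label{kappa}
\kappa_m=\frac1\pi\int_\D|1-z^m|^{-4/m}\,dA(z),
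\end{equation}
where $dA$ is area measure. If $\mu$ is the uniform measure on the $m$-th roots of unity, then $f_\mu'(z)=(1-z^m)^{-2/m}$. By Remark \ref{rem:regular}, $\kappa_m$ is therefore the common value of $E$ and $I$ for the regular $m$-gon. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $K$ be a convex body.
\begin{itemize}
\item[i)] There is an invertible real-linear map $T$ such that
\begin{equation}\label{main}
\frac{\pi\cp(TK)^2}{|TK|}\le\frac{\cp(TK)}{r(TK)}\le\frac{|TK|}{\pi r(TK)^2}\le\kappa_3=\frac{\sqrt3\,\Gamma(1/3)^6}{16\pi^3},
\end{equation}
and the last inequality is strict unless $K$ is a triangle. If $K$ is a triangle, all three ratios are at least $\kappa_3$ for every $T$.
\item[ii)] If $K$ is centrally symmetric, the same statements hold with
$$\kappa_4=\frac{\Gamma(1/4)^4}{16\pi^2}$$
in place of $\kappa_3$, and with parallelograms in place of triangles.
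\end{itemize}
\end{theorem}

\begin{remark}
Both suprema in \eqref{problem} are thus equal to $\kappa_3$, and they are attained exactly by triangles. Among centrally symmetric bodies they are equal to $\kappa_4$, and they are attained exactly by parallelograms. Note that a single map $T$ serves for all three ratios.
\end{remark}

\begin{remark}
The bound for the middle ratio is a conformal counterpart of the planar case of John's theorem. That theorem provides an affine image whose circumradius is at most $2$ times its inradius, or $\sqrt2$ times in the symmetric case.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $T$ as in Lemma \ref{lem:position}, and put $\mu=\mu_{TK}$. Then $m_1(\mu)=m_2(\mu)=0$. The body $TK$ is homothetic to $K_\mu$, and $r(K_\mu)=1$. Hence Proposition \ref{prop:moments}, with $m=3$, gives
$$I(TK)=\frac{|K_\mu|}{\pi}=\frac1\pi\int_\D|f_\mu'|^2\,dA\le\kappa_3 .$$
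Equality requires $\mu$ to be uniform on three equally spaced points. In that case $TK$ is an equilateral triangle, so $K$ is a triangle. The first two inequalities in \eqref{main} are \eqref{chain}.

Assume now that $K=-K$. By uniqueness, the centre of $TK$ is $0$ and its interior map is odd. Thus $P_\mu$ is even, and $m_3(\mu)=0$ as well. Proposition \ref{prop:moments}, with $m=4$, gives $I(TK)\le\kappa_4$, with equality only if $TK$ is a square.

For the converse statements we use the theorem of P\'olya and Szeg\H{o} \cite[p.~158]{PS}, see also \cite{SZ}: among triangles of given area the equilateral one has the least capacity, and among quadrilaterals of given area the square has the least capacity. Hence $E\ge\kappa_3$ for every triangle and $E\ge\kappa_4$ for every parallelogram. By \eqref{chain}, the same lower bounds hold for the other two ratios. The values of $\kappa_3$ and $\kappa_4$ are computed in Section \ref{sec:constants}.
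\end{proof}

\subsection{Two classes of polygons}

Solynin \cite{So} proved that the regular $n$-gon minimizes $I$ among $n$-gons, and Solynin and Zalgaller \cite{SZ} proved that it minimizes $E$. The next result shows that, for convex polygons, each of these theorems implies the other. It also shows that \eqref{haegi} has solutions with arbitrarily prescribed angles.

\begin{proposition}\label{prop:polygons}
Let $\PP$ be one of the following classes of convex bodies:\\
a) the polygons with at most $n$ sides, where $n\ge3$;\\
b) the polygons whose outer normals belong to a given finite set $U\subset\T$, which lies in no closed half-circle.\\
Then $E$ and $I$ have the same minimum over $\PP$ and the same minimizers, and every minimizer satisfies \eqref{haegi}. In case b), every minimizer has a side with outer normal $u$ for each $u\in U$.
\end{proposition}

\begin{proof}
Let $\mu\in\MM$. By \eqref{chain}, \eqref{dualpair} and Minkowski's inequality \eqref{minkowski},
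\begin{equation}\label{step}
E(K_\mu)\le I(K_\mu)=\frac{|K_\mu|}{\pi}\le\frac{\pi}{|L_\mu|}=E(L_\mu),
\end{equation}
and the second inequality is strict unless $K_\mu$ and $L_\mu$ are homothetic. By Remark \ref{rem:polygon}, $K_\mu\in\PP$ if and only if $L_\mu\in\PP$.

The diameter of a convex body is at most four times its capacity. Blaschke's selection theorem, applied to polygons of area one, thus shows that $E$ attains its minimum on $\PP$. Any minimizer is homothetic to some $L_\mu$. Equality must then hold throughout \eqref{step}, so $L_\mu$ is homothetic to $K_\mu$ and $I(L_\mu)=E(L_\mu)$. Since $I\ge E$ on $\PP$, the two minima agree and are attained by the same polygons.

In case b), suppose that a minimizer $K$, with centre $a$, has no side with normal $u\in U$. The support point of $K$ in the direction $u$ is then a vertex, with interior angle $\gamma<\pi$. For small $\varepsilon>0$, the polygon
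$$K^\varepsilon=\{w\in K:\ \Re(\overline wu)\le h_K(u)-\varepsilon\}$$
belongs to $\PP$, and $|K^\varepsilon|=|K|-c\varepsilon^2$ with $c>0$. Let $S$ be its new side, $\omega$ its harmonic measure at $a$, and $g$ the Green function of $K$ with pole at $a$. Then
$$\log\frac{r(K,a)}{r(K^\varepsilon,a)}=\int_S g\,d\omega .$$
The side $S$ lies within $O(\varepsilon)$ of the vertex. Comparing with the sector of opening $\gamma$ that contains $K$, and mapping this sector onto a half-plane, we see that $\max_S g$ and $\omega(S)$ are both $O(\varepsilon^{\pi/\gamma})$. The integral is therefore $o(\varepsilon^2)$. Hence $I(K^\varepsilon)<I(K)$ for small $\varepsilon$, a contradiction.
\end{proof}

We do not know whether the minimizer in case b) is always unique up to homothety.

\subsection{Computation of the constants $\kappa_m$}\label{sec:constants}

The map with derivative $(1-z^m)^{-2/m}$ that fixes $0$ sends $1$ to a vertex of the regular $m$-gon. The circumradius of this polygon is thus
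$$R_m=\int_0^1(1-t^m)^{-2/m}\,dt=\frac{\Gamma(1+1/m)\,\Gamma(1-2/m)}{\Gamma(1-1/m)},$$
and its area is $\pi\kappa_m=\frac m2R_m^2\sin(2\pi/m)$. The reflection formula for the Gamma function gives
$$R_3=\frac{\Gamma(1/3)^3}{2\sqrt3\,\pi},\qquad R_4=\frac{\Gamma(1/4)^2}{4\sqrt{2\pi}},$$
and so
$$\kappa_3=\frac{\sqrt3\,\Gamma(1/3)^6}{16\pi^3}=1.2905\ldots,\qquad
\kappa_4=\frac{\Gamma(1/4)^4}{16\pi^2}=1.0942\ldots$$

\section{Auxiliary results on conformal maps and mixed areas}

We first recall the Schwarz--Christoffel representation of convex sets and describe their support points. We then give an inequality for mixed areas, and finally the area estimate for measures with vanishing moments. The notation is that of \eqref{defP}--\eqref{defF}.

\subsection{The Schwarz--Christoffel representation}

We use the classical criteria for convexity, see \cite[Chapter 2]{Po1}. An analytic function $f$ in $\D$ with $f'(0)\ne0$ is a conformal map onto a convex domain if and only if $1+zf''/f'$ is analytic with positive real part. An analytic function $F(z)=cz+b_0+b_1/z+\cdots$ in $\Delta$, with $c\neq0$, is a conformal map onto the complement of a compact convex set if and only if $1+zF''/F'$ is analytic with positive real part. In the latter case, the image of each circle $|z|=R>1$ is a convex curve.

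\begin{lemma}\label{lem:SC}
i) The conformal maps $f$ of $\D$ onto convex domains, with $f(0)=0$ and $f'(0)=1$, are exactly the maps $f_\mu$, where $\mu$ is a probability measure on $\T$. If $m_1(\mu)=0$, then $f_\mu$ is bounded if and only if $\mu\in\MM$.\\
ii) The conformal maps $F(z)=z+O(1/z)$ of $\Delta$ onto complements of convex bodies are exactly the maps $F_\mu$ with $\mu\in\MM$.
\end{lemma}

\begin{proof}
Differentiation gives
$$1+\frac{zf_\mu''(z)}{f_\mu'(z)}=\int\frac{\xi+z}{\xi-z}\,d\mu(\xi),\qquad
1+\frac{zF_\mu''(z)}{F_\mu'(z)}=\int\frac{z+\xi}{z-\xi}\,d\mu(\xi).$$
The criteria above and Herglotz's theorem then yield the first statement in i). They also show that the normalized exterior maps of compact convex sets are exactly the $F_\mu$ with $m_1(\mu)=0$. Here the condition $m_1(\mu)=0$ expresses the fact that $F'$ has no term in $1/z$.

A probability measure with $m_1(\mu)=0$ that is not in $\MM$ has the form $(\delta_\eta+\delta_{-\eta})/2$. For such a measure, $f_\mu'(z)=1/(1-\overline\eta^2z^2)$, so that $f_\mu$ is unbounded, and $F_\mu(z)=z+\eta^2/z$. These last maps are precisely the normalized exterior maps of segments, which proves ii).

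It remains to show that $f_\mu$ is bounded when $\mu\in\MM$. Since $m_1(\mu)=0$, an atom of mass at least $1/2$ at a point $\eta$ would force $\mu=(\delta_\eta+\delta_{-\eta})/2$. So all atoms have mass less than $1/2$. By compactness, there are $\alpha<1/2$ and $\delta\in(0,1)$ such that every disc of radius $\delta$ has $\mu$-measure at most $\alpha$. Then $|f_\mu'(z)|\le\delta^{-2}(1-|z|)^{-2\alpha}$, which is integrable along radii.
\end{proof}

The function
$$A_\mu(z)=\arg P_\mu(z)=2\int\arg(1-z\overline\xi)\,d\mu(\xi)$$
is bounded and harmonic in $\D$, and it determines $\mu$. For $\zeta,\xi\in\T$, the limit of $\arg(1-t\zeta\overline\xi)$ as $t\uparrow1$ exists and lies in $(-\pi/2,\pi/2)$; it is $0$ when $\xi=\zeta$. So $A_\mu$ has a radial limit $A_\mu(\zeta)\in(-\pi,\pi)$ at every $\zeta\in\T$. We put
\begin{equation}\label{defN}
N_\mu(\zeta)=\zeta\,e^{-iA_\mu(\zeta)} .
\end{equation}
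Wherever $f_\mu'$ has a finite nonzero radial limit, $N_\mu(\zeta)=\zeta f_\mu'(\zeta)/|f_\mu'(\zeta)|$.

\begin{lemma}\label{lem:support}
Let $\nu\in\MM$, and let $\mu$ be a probability measure on $\T$. Then $F_\nu(\zeta)$ is a support point of $L_\nu$ in the direction $N_\mu(\zeta)$ for almost every $\zeta\in\T$ if and only if $\mu=\nu$.
\end{lemma}

\begin{proof}
For $0<t<1$, the image of the circle $|z|=1/t$ under $F_\nu$ is a convex curve that surrounds $L_\nu$. Its outer normal at $F_\nu(\zeta/t)$ has the direction of
$$\zeta F_\nu'(\zeta/t)=\zeta\,\overline{P_\nu(t\zeta)},$$
so it equals $u_t=\zeta e^{-iA_\nu(t\zeta)}$. Hence $h_{L_\nu}(u_t)\le\Re\big(\overline{F_\nu(\zeta/t)}\,u_t\big)$. Letting $t\uparrow1$, we find that $F_\nu(\zeta)$ is a support point of $L_\nu$ in the direction $N_\nu(\zeta)$, for every $\zeta\in\T$.

Conversely, assume that $F_\nu(\zeta)$ is also a support point in the direction $N_\mu(\zeta)$ for almost every $\zeta$. A convex body has at most countably many boundary points with more than one outer normal, and $F_\nu$ is injective on $\T$. Thus $N_\mu=N_\nu$ almost everywhere. As the boundary values of $A_\mu$ and $A_\nu$ lie in $(-\pi,\pi)$, they agree almost everywhere too. Both functions are bounded and harmonic, so $A_\mu=A_\nu$ in $\D$, and $\mu=\nu$.
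\end{proof}

\begin{remark}\label{rem:polygon}
For a measure $\mu\in\MM$ of finite support, \eqref{deff} and \eqref{defF} are the usual interior and exterior Schwarz--Christoffel formulas. In particular, $K_\mu$ is an $n$-gon if and only if $\mu$ is supported on exactly $n$ points, and the same is true of $L_\mu$. In both polygons, an atom of mass $\beta/(2\pi)$ corresponds to a vertex with exterior angle $\beta$. On each open arc between consecutive atoms $N_\mu$ is constant, and both $f_\mu$ and $F_\mu$ map this arc onto a side with outer normal $N_\mu$.
\end{remark}

\subsection{Mixed areas}

Minkowski's inequality for planar convex bodies states that
\begin{equation}\label{minkowski}
V(K,L)^2\ge|K|\,|L|,
\end{equation}
with equality if and only if $K$ and $L$ are homothetic, see \cite[Section 7.2]{Sch}. The next lemma is the planar case of an inequality of Fenchel. We give the proof because we need the strict form.

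\begin{lemma}\label{lem:fenchel}
Any three convex bodies $K,L,M$ satisfy
$$|K|\,V(L,M)<2\,V(K,L)\,V(K,M).$$
\end{lemma}

\begin{proof}
Put $s=V(K,M)$ and $t=V(K,L)$, so that $V(K,sL+tM)=2st$. By \eqref{minkowski},
$$4s^2t^2\ge|K|\,\big(s^2|L|+2st\,V(L,M)+t^2|M|\big)>2st\,|K|\,V(L,M).\qedhere$$
\end{proof}

\subsection{Measures with vanishing moments}

The following estimate combines two classical devices. The first is the Marx--Strohh\"acker subordination for convex maps with missing coefficients, which we derive from Jack's lemma \cite{Ja}, as in \cite{MM}. The second is Littlewood's subordination principle.

\begin{proposition}\label{prop:moments}
Let $m\ge3$, and let $\mu$ be a probability measure on $\T$ with $m_k(\mu)=0$ for $1\le k<m$. Then
$$\int_\D|f_\mu'|^2\,dA\le\int_\D|1-z^m|^{-4/m}\,dA(z)=\pi\kappa_m,$$
with equality if and only if $\mu$ is the uniform measure on $m$ equally spaced points.
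\end{proposition}

\begin{proof}
Define
$$p(z)=\exp\Big(m\int\log(1-z\overline\xi)\,d\mu(\xi)\Big),\qquad\varphi=1-p .$$
Then $p$ has no zeros in $\D$, $|f_\mu'|^2=|1-\varphi|^{-4/m}$, and $\varphi(z)=O(z^m)$ at the origin. The real part of $u/(u-1)$ is less than $1/2$ for $|u|<1$, and equal to $1/2$ for $u\in\T\setminus\{1\}$. Therefore
\begin{equation}\label{halfplane}
\Re\frac{zp'(z)}{p(z)}=m\int\Re\frac{z\overline\xi}{z\overline\xi-1}\,d\mu(\xi)<\frac m2,\qquad z\in\D .
\end{equation}

We claim that $|\varphi|<1$ in $\D$. If not, let $z_0\in\D$ be a point of least modulus with $|\varphi(z_0)|=1$. The Schwarz lemma gives $|\varphi(z)|\le|z/z_0|^m$ for $|z|\le|z_0|$, with equality at $z_0$. Taking the tangential and radial derivatives of $\log|\varphi|$ at $z_0$, we get $z_0\varphi'(z_0)=k\varphi(z_0)$ for some real $k\ge m$. Since $\varphi(z_0)\ne1$, it follows that
$$\Re\frac{z_0p'(z_0)}{p(z_0)}=k\,\Re\frac{\varphi(z_0)}{\varphi(z_0)-1}=\frac k2\ge\frac m2,$$
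which contradicts \eqref{halfplane}. This proves the claim. By the Schwarz lemma again, either $\varphi(z)=\eta z^m$ with $|\eta|=1$, or $|\varphi(z)|<|z|^m$ for $0<|z|<1$.

In the first case $P_\mu(z)=(1-\eta z^m)^{2/m}$. This holds exactly when $\mu$ is uniform on $m$ equally spaced points, and the two integrals in the statement are then equal.

Consider the second case. The function $v(u)=|1-u|^{-4/m}$ has positive Laplacian in $\D$. Fix $0<t<1$, and let $H$ be the harmonic function in $|u|<t^m$ with the same boundary values as $v$. Then $v<H$ in this disc, and $\varphi$ maps $|z|\le t$ into it. The mean value property of $H\circ\varphi$ gives
$$\int_0^{2\pi}v\big(\varphi(te^{i\theta})\big)\,d\theta<\int_0^{2\pi}H\big(\varphi(te^{i\theta})\big)\,d\theta=2\pi H(0)=\int_0^{2\pi}v\big(t^me^{im\theta}\big)\,d\theta .$$
We multiply by $t$ and integrate over $0<t<1$. The integral on the right is finite because $4/m<2$, so the resulting inequality is strict.
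\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} K. Ball, Volume ratios and a reverse isoperimetric inequality, \emph{J. London Math. Soc.} (2) 44 (1991), 351--359.

\bibitem{Be} F. Behrend, \"Uber einige Affininvarianten konvexer Bereiche, \emph{Math. Ann.} 113 (1937), 713--747.

\bibitem{Bo} C. Borell, Hitting probabilities of killed Brownian motion: a study on geometric regularity, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 17 (1984), 451--467.

\bibitem{BF1} D. Bucur and I. Fragal\`a, Blaschke--Santal\'o and Mahler inequalities for the first eigenvalue of the Dirichlet Laplacian, \emph{Proc. London Math. Soc.} (3) 113 (2016), 387--417.

\bibitem{BF2} D. Bucur and I. Fragal\`a, Reverse Faber--Krahn and Mahler inequalities for the Cheeger constant, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 148 (2018), 913--937.

\bibitem{Ch} J. Chen, In search of a Mahler-type inequality for the external conformal radius, SPUR final paper, MIT, 2015.

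\bibitem{Gu} W. Gustin, An isoperimetric minimax, \emph{Pacific J. Math.} 3 (1953), 403--405.

\bibitem{Ha} H. R. Haegi, Extremalprobleme und Ungleichungen konformer Gebietsgr\"ossen, \emph{Compositio Math.} 8 (1951), 81--111.

\bibitem{Ja} I. S. Jack, Functions starlike and convex of order $\alpha$, \emph{J. London Math. Soc.} (2) 3 (1971), 469--474.

\bibitem{Je} D. Jerison, A Minkowski problem for electrostatic capacity, \emph{Acta Math.} 176 (1996), 1--47.

\bibitem{MM} S. S. Miller and P. T. Mocanu, \emph{Differential Subordinations: Theory and Applications}, Marcel Dekker, New York, 2000.

\bibitem{Ni} L. Niebel, Global rigidity of two-dimensional bubbles, preprint, 2025.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, Princeton, 1951.

\bibitem{Po0} Ch. Pommerenke, \"Uber die Kapazit\"at der Summe von Kontinuen, \emph{Math. Ann.} 139 (1959), 127--132.

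\bibitem{Po1} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{Po2} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{So} A. Yu. Solynin, Isoperimetric inequalities for polygons and dissymmetrization, \emph{Algebra i Analiz} 4 (1992), no. 2, 210--234.

\bibitem{SZ} A. Yu. Solynin and V. A. Zalgaller, An isoperimetric inequality for logarithmic capacity of polygons, \emph{Ann. of Math.} (2) 159 (2004), 277--303.

\bibitem{Sz} G. Szeg\H{o}, Inequalities for certain eigenvalues of a membrane of given area, \emph{J. Rational Mech. Anal.} 3 (1954), 343--356.

\bibitem{Zi} D. Ziener, Logarithmic capacity and torsion in planar shape optimization, arXiv:2609.06205, 2026.

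\end{thebibliography}

\end{document}
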